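\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\pagestyle{plain}

\title{Convergence of Discrete Moser-Veselov Integrators for Spatial and Convective Representations of Rod Motions with Finite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A geometrically exact rod is a continuum of elastically coupled rigid bodies. Advancing each body by a discrete Moser-Veselov (DMV) step gives an explicit variational integrator for the rod, which is Poisson for a semidirect product bracket and balances spatial momentum exactly. This paper proves that the integrator converges strongly in the energy norm, on every bounded time interval and for every initial state of finite energy, whenever the Courant number is less than one. This bound on the time step is sharp, and the convergence is of second order for smooth motions. No smallness, filtering or numerical dissipation is needed. The main step is the construction of a cubic modified energy which is uniform in the number of bodies and exists throughout the stable range of time steps.
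\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{\emph{DMV integrators}} Moser and Veselov \cite{MV} discretised Hamilton's principle for the free rigid body. Each step of their method solves one matrix equation, which reduces to an algebraic Riccati equation \cite{CL,MZ}. In this sense the method is called explicit. Dixon \cite{Dixon} derived body and spatial forms of it for the free body, the heavy top and two coupled bodies, found the momentum maps, and related the spatial form to the semidirect product theory of Bobenko and Suris \cite{BS}. He examined accuracy and energy conservation by experiment. His stated goal was a computational framework for continua, and he left both the geometrically exact rod and precise bounds on the time step for later work.

\medskip
\paragraph{\emph{Rods}} The convective representation of a rod \cite{SMK} plays the part of the body representation of a rigid body. Lie group variational integrators for rods were developed by Demoures et al.\ \cite{D14,D15}, and have recently been extended to deformable sections \cite{SNB} and to stochastic forcing \cite{DGLS}. These works assess accuracy numerically. We know of no theorem that such an integrator converges as the mesh is refined. The continuous problem, in contrast, has just been shown to be globally well posed in the energy space by Thys et al.\ \cite{Thys}.

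\medskip
\paragraph{\emph{The difficulty}} The equations are quadratic in the velocity and strain, which for finite energy are only square integrable. The usual stability argument needs them to be bounded. A compactness argument needs a bound on the energy, which a variational integrator does not conserve. Classical backward error analysis does not supply that bound, because the product of the time step and the highest frequency does not tend to zero.

\medskip
\paragraph{\emph{Aims}} We carry the integrators of \cite{Dixon} to the continuum, prove their convergence in the whole energy space, and determine the exact bound on the time step.

\subsection{Approach} Section \ref{s:rod} describes the rod and section \ref{s:dmv} the integrator. Section \ref{s:energy} constructs the modified energy. Both representations enter the convergence proof in section \ref{s:conv}. The spatial one is a conservation law, and so it passes to weak limits. The convective one carries the modified energy, which turns weak convergence into strong convergence. Section \ref{s:acc} treats accuracy and sharpness, and appendix A compares the continuous and discrete models.

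\subsection{Summary of main results} Let the rod be divided into $N$ bodies of length $\Delta=1/N$. Let $h$ be the time step and $c_{\max}$ the largest wave speed. The Courant number is $c=c_{\max}h/\Delta$.

\medskip
\paragraph{\emph{Convergence}} If $c<1$, then for every initial state of finite energy and every $T$, the integrator is defined on $[0,T]$ for large $N$. The configurations converge uniformly, and the strains and momenta converge in $L^2$ uniformly in time (Theorem \ref{t:main}). This holds for closed rods and rods with free ends, with or without gravity. The free body and heavy top of \cite{Dixon} are the spatially uniform motions with group $SO(3)$.

\medskip
\paragraph{\emph{The modified energy}} For $c<1$ there is a modified energy whose change in one step is quartic and is controlled by the concentration of the energy (Theorem \ref{t:energy}). Its constants do not depend on $N$.

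\medskip
\paragraph{\emph{Accuracy and the time step}} Smooth motions are approximated to second order (Theorem \ref{t:order}). Convergence fails for $c>1$ and can fail for $c=1$ (Theorem \ref{t:sharp}).

\subsection{Important related works} The integrator is of the kind introduced in \cite{D14,D15}, and our contribution is its analysis. For a single free body, DMV methods of arbitrary order are due to Hairer and Vilmart \cite{HV}. Lemma \ref{l:pde} adapts the well-posedness argument of \cite{Thys}, which goes back to Tartar \cite{Tartar}. We include its short proof because our hypotheses differ slightly from theirs.

For the related problem of wave maps into spheres, Karper and Weber \cite{KW} prove convergence to weak solutions for an implicit energy conserving method. As we do, they pass to the limit in the balance of angular momentum. Marsden, Rousset and Schratz \cite{MRS} prove convergence with rates for rough wave maps in three dimensions. Their splitting method removes frequencies above the order $h^{-1/2}$ and does not keep the solution on the sphere.

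Modified energies for splitting methods under a Courant condition are due to Faou and Gr\'ebert \cite{FG}, and we use their idea of inverting $(e^z-1)/z$ on polynomials. Their estimates are in norms which control the supremum of the solution. Here the bracket is not constant, the nonlinearity is quadratic in first derivatives of the configuration, and only the energy norm is available.

\section{The Geometrically Exact Rod}\label{s:rod}

Let $G$ be $SE(d)$ or $SO(d)$ in its usual matrix form. We write $g=(\Lambda,x)\in G$ and $\xi=(\Omega,v)\in\fg$, omitting $x$ and $v$ for $SO(d)$. Skew matrices are paired by $\frac12\Tr(M^T\Omega)$. The inertia operator is
\[
\II\xi=(M,\rho v),\qquad M=J\Omega+\Omega J,
\]
with $J$ symmetric. We assume that $\II$ and the stiffness $K:\fg\to\fg^*$ are constant, symmetric and positive definite. The wave speeds $c_\alpha>0$ are defined by $K\eta_\alpha=c_\alpha^2\II\eta_\alpha$, where $\{\eta_\alpha\}$ is an $\II$-orthonormal basis of $\fg$.

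A motion is a map $g(t,s)\in G$, with $s\in\TT=\mathbb{R}/\mathbb{Z}$. Its convective velocity, momentum and strain are
\[
\xi=g^{-1}g_t,\qquad p=\II\xi,\qquad \gamma=g^{-1}g_s-e,
\]
where $e\in L^\infty(\TT;\fg)$ describes the unstressed shape. The Lagrangian is
\[
\int_\TT \tfrac12\langle\II\xi,\xi\rangle-\tfrac12\langle K\gamma,\gamma\rangle-\Tr(Zg)\,ds .
\]
The constant matrix $Z$ describes a uniform field such as gravity. Its force is defined by $\langle F(g),\eta\rangle=-\Tr(Zg\eta)$, and is a linear function of $\Lambda$ alone. The choice $G=SE(3)$ is the geometrically exact rod, and $G=SO(3)$ is a continuum of coupled heavy tops.

\subsection{The convective representation} With $\langle\ad^*_\xi p,\eta\rangle=\langle p,[\xi,\eta]\rangle$, the compatibility and Euler-Poincar\'e equations are
\begin{equation}\label{e:conv}
\gamma_t=\xi_s+[\gamma+e,\xi],\qquad
p_t=(K\gamma)_s+\ad^*_\xi p-\ad^*_{\gamma+e}K\gamma+F(g).
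\end{equation}
Put $y=(\gamma,p)$ and $|y|^2=\langle K\gamma,\gamma\rangle+\langle p,\II^{-1}p\rangle$. For functions of $s$, the symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote the resulting $L^2$ norm and inner product. Then \eqref{e:conv} reads
\begin{equation}\label{e:sys}
y_t=\mathcal{A}y_s+B(y,y)+L_ey+b,\qquad b=(0,F(g)).
\end{equation}
Here $\mathcal{A}y=(\xi,K\gamma)$ is symmetric with eigenvalues $\pm c_\alpha$, and $L_ey=([e,\xi],-\ad^*_eK\gamma)$ is skew. The symmetric bilinear map $B$ is given by
\[
B(y,y)=([\gamma,\xi],\ \ad^*_\xi p-\ad^*_\gamma K\gamma),
\]
and $B(y,y)$ is pointwise orthogonal to $y$.

\subsection{The spatial representation} Let $\langle\Ad^*_gp,\eta\rangle=\langle p,\Ad_g\eta\rangle$. The spatial momentum $m=\Ad^*_{g^{-1}}p$ and stress $n=\Ad^*_{g^{-1}}K\gamma$ satisfy
\begin{equation}\label{e:spat}
m_t=n_s+\Ad^*_{g^{-1}}F(g).
\end{equation}

\begin{defn}
Let $g_0\in H^1(\TT;G)$ and $p_0\in L^2(\TT;\fg^*)$. A \textbf{finite-energy solution} on $[0,T]$ is a continuous $G$-valued map $g$ with $g(0)=g_0$ and $g_t,g_s\in L^\infty(0,T;L^2)$, which satisfies \eqref{e:spat} in the sense of distributions with initial value $\Ad^*_{g_0^{-1}}p_0$.
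\end{defn}

We write $y_0=(g_0^{-1}\partial_sg_0-e,\,p_0)$. Existence of solutions will follow from Theorem \ref{t:main}.

\begin{lem}[after \cite{Tartar,Thys}]\label{l:pde}
There is at most one finite-energy solution with given data. It satisfies $y\in C([0,T];L^2)$ and
\begin{equation}\label{e:bal}
\tfrac12\|y(t)\|^2=\tfrac12\|y_0\|^2+\int_0^t(y,b)\,dt'.
\end{equation}
\end{lem}

\begin{proof}
By density, \eqref{e:spat} may be tested with $\zeta=\Ad_g\eta\in H^1$, where $\eta$ is smooth. Since $\Ad_{g^{-1}}\zeta_t=\eta_t+[\xi,\eta]$, and similarly for $s$, this gives the second equation of \eqref{e:conv}. The first follows by mollifying the matrix $g$. Hence $y$ solves \eqref{e:sys} weakly with initial value $y_0$.

If $\mathcal{A}y=\lambda y$, then $\xi=\lambda\gamma$ and $K\gamma=\lambda p$, so $B(y,y)=0$. Write $y=\sum y_\lambda$ in the eigenspaces of $\mathcal{A}$. By polarisation, $B(y,y')$ contains only the terms $B(y_\lambda,y'_\mu)$ with $\lambda\ne\mu$. For $q=1,2$ define
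\[
\|y\|_{X^q_\tau}=\sum_\lambda\Big\|\operatorname*{ess\,sup}_{0<t<\tau}|y_\lambda(t,\cdot-\lambda t)|\Big\|_{L^q(\TT)}.
\]
Integration along characteristics shows that $y_t=\mathcal{A}y_s+\Psi$ implies
\begin{equation}\label{e:duh}
\|y\|_{X^q_\tau}\le C\big(\|y(0)\|_{L^q}+\|\Psi\|_{L^1(0,\tau;L^q)}\big).
\end{equation}
For $\phi_1,\phi_2\ge0$ and $0<\tau|\lambda-\mu|\le1$, a change of variables gives
\begin{equation}\label{e:bil}
\int_0^\tau\!\!\int_\TT\phi_1(s+\lambda t)\phi_2(s+\mu t)\,ds\,dt\le
\frac{\|\phi_2\|_{L^1}}{|\lambda-\mu|}\ \sup_{|I|=\tau|\lambda-\mu|}\int_I\phi_1 ,
\end{equation}
where $I$ ranges over intervals. Applied to squares, this yields
\begin{equation}\label{e:B2}
\|B(y,y')\|_{L^1(0,\tau;L^2)}\le C\tau^{1/2}\|y\|_{X^2_\tau}\|y'\|_{X^2_\tau}.
\end{equation}

Regard $b$ as a given bounded function. By \eqref{e:duh} and \eqref{e:B2}, contraction in $X^2_\tau$ solves \eqref{e:sys} for a time which depends only on $\|y_0\|$ and $\sup|b|$. For this solution $\Psi\in L^1(0,\tau;L^2)$, so it is continuous in $L^2$ and satisfies \eqref{e:bal}. It therefore extends to $[0,T]$.

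Now let $y,y'\in L^\infty(0,T;L^2)$ be any weak solutions of \eqref{e:sys} with the same initial value and with bounded forces $b,b'$. Their right-hand sides $\Psi$ are integrable, so both lie in $X^1_T$. We have $B(y,y)-B(y',y')=B(y+y',y-y')$. Thus \eqref{e:duh} and \eqref{e:bil} give
\[
\|y-y'\|_{X^1_\tau}\le\epsilon(\tau)\|y-y'\|_{X^1_\tau}+C\|b-b'\|_{L^1((0,\tau)\times\TT)} .
\]
Here $\epsilon(\tau)\to0$ as $\tau\to 0$, by absolute continuity of the integral. The same $\epsilon(\tau)$ serves on every subinterval of length $\tau$. Taking $b=b'$ identifies $y$ with the solution just constructed.

Finally, for two finite-energy solutions we have $(\Lambda\Lambda'^T)_t=\Lambda(\Omega-\Omega')\Lambda'^T$. The last term above is then at most $C\tau^2\|y-y'\|_{X^1_\tau}$. Hence $y=y'$, and $g_t=g\xi$ gives $g=g'$.
\end{proof}

\section{Discrete Variational Principle}\label{s:dmv}

Fix $r=h/\Delta$, so that $c=rc_{\max}$. Place bodies $g_j\in G$, $j\in\mathbb{Z}/N\mathbb{Z}$, at the nodes $s_j=(j+\frac12)\Delta$. Define
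\[
a_j=g_j^{-1}g_{j+1},\qquad u_j=\log a_j,\qquad e_j=\int_{s_j}^{s_{j+1}}e\,ds,\qquad \gamma_j=u_j-e_j .
\]
Let $p_j$ be the momentum of body $j$ in its own frame. Thus $\gamma_j/\Delta$ and $p_j/\Delta$ approximate $\gamma$ and $p$. Put
\[
\cT=\tfrac12\sum_j\langle p_j,\II^{-1}p_j\rangle,\qquad
\cV=\tfrac12\sum_j\langle K\gamma_j,\gamma_j\rangle,\qquad
\mathcal{U}=\cV+\Delta^2\sum_j\Tr(Zg_j).
\]
The energy of the chain is $(\cT+\mathcal{U})/\Delta$. The discrete Lagrangian is
\[
L(g,g')=\sum_j\ell(g_j^{-1}g_j')-\frac r2\big(\mathcal{U}(g)+\mathcal{U}(g')\big),\qquad
\ell(\omega,z)=\frac1r\Big(\Tr J(\Id-\omega)+\frac\rho2|z|^2\Big),
\]
where $\ell$ is the Moser-Veselov Lagrangian of one free body.

\subsection{The convective representation} Let $\beta(z)=z/(e^z-1)$. The formula for the derivative of the exponential shows that a variation $\delta g_j=g_j\eta_j$ induces $\delta u=D_u\eta$, where
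\begin{equation}\label{e:D}
(D_u\eta)_j=\beta(\ad_{u_j})(\Ad_{a_j}\eta_{j+1}-\eta_j)=\beta(-\ad_{u_j})\eta_{j+1}-\beta(\ad_{u_j})\eta_j .
\end{equation}
The discrete Legendre transforms of $L$ therefore give a step which consists of a kick, a drift and a second kick:
\begin{align}
\text{kick:}\quad& p_j\mapsto p_j+\tfrac r2\big(\Delta^2F(g_j)-(D_u^*K\gamma)_j\big),\label{e:kick}\\
\text{drift:}\quad& g_j\mapsto g_jf_j,\qquad p_j\mapsto\Ad^*_{f_j}p_j,\qquad f_j=f(p_j).\label{e:drift}
\end{align}
For $p=(M,\rho v)$, the discrete velocity is $f(p)=(\omega,rv)$, where
\begin{equation}\label{e:MV}
\omega J-J\omega^T=rM .
\end{equation}
Equation \eqref{e:MV} is the Moser-Veselov equation. It is solved separately for each body, and nothing else in the step is implicit. Its left side has derivative $\Omega\mapsto J\Omega+\Omega J$ at the identity. For small $p$ it thus has a unique solution near the identity, analytic in $p$, and we always take this solution.

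If $\omega=\exp X$, the left side equals $(JX+XJ)+\frac12[X,JX+XJ]+O(|X|^3)$. Inverting this series, and expanding the translation, gives
\begin{equation}\label{e:jet}
f(p)=\exp\big(r\xi+\tfrac{r^2}2\II^{-1}\ad^*_\xi p\big)+O(|p|^3),\qquad \xi=\II^{-1}p .
\end{equation}
The exact free motion over a time $r$ has the same expansion.

The advected quantities are $a_j$ and $\Gamma_j=Zg_j$. The group $G^N$ acts linearly on these matrices from the right, by $(a_j,\Gamma_j)\cdot f=(f_j^{-1}a_jf_{j+1},\Gamma_jf_j)$. The step closes on the variables $(p,a,\Gamma)$, which lie in the dual of the corresponding semidirect product Lie algebra.

\begin{lem}\label{l:poisson}
The step is symplectic on $T^*G^N$. In the variables $(p,a,\Gamma)$, with $a_j\in G$, it is Poisson for the Lie-Poisson bracket of the semidirect product.
\end{lem}

\begin{proof}
The kick is the Hamiltonian flow of $\mathcal{U}$ in either description. The drift is generated by the discrete Lagrangian $\sum\ell$, so it is symplectic. For fixed $(a^0,\Gamma^0)$, the map $(g,p)\mapsto(p,(a^0,\Gamma^0)\cdot g)$ from $T^*G^N$ to the dual of the semidirect product is Poisson \cite{MRW}. These maps intertwine the drift with the reduced drift, and their images cover the dual. The reduced drift is therefore Poisson, as in \cite{BS}.
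\end{proof}

\subsection{The spatial representation} Define
\[
m_j=\Ad^*_{g_j^{-1}}p_j,\qquad n_j=\Ad^*_{g_j^{-1}}\beta(\ad_{u_j})^*K\gamma_j .
\]
A superscript $k$ will denote the time $t_k=kh$.

\begin{lem}
The integrator satisfies the exact balance law
\begin{equation}\label{e:dspat}
m_j^{k+1}-m_j^k=\frac12\sum_{l=k}^{k+1}\Big(r(n_j^l-n_{j-1}^l)+h\Delta\,\Ad^*_{(g_j^l)^{-1}}F(g_j^l)\Big).
\end{equation}
In particular, the total spatial momentum $\sum_jm_j$ is conserved when $Z=0$.
\end{lem}

\begin{proof}
The drift fixes $m_j$. For the kick, put $\eta_j=\Ad_{g_j^{-1}}\zeta_j$ in \eqref{e:D}. Then $(D_u\eta)_j=\beta(\ad_{u_j})\Ad_{g_j^{-1}}(\zeta_{j+1}-\zeta_j)$. Pair this with $K\gamma_j$ and sum by parts.
\end{proof}

\section{Poisson Brackets and the Modified Energy}\label{s:energy}

In this section $Z=0$ and $c<1$. We treat the $e_j$ as variables which do not move, and write $w=(\gamma_j,p_j,e_j)_j$. For such lattice vectors, $\|w\|_q$ denotes the unweighted $\ell^q$ norm. Constants depend only on $G$, $\II$, $K$ and $r$, and never on $N$.

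The step is a map $\Phi$ with $\Phi(0)=0$. Its $j$th component is a fixed analytic function of $w_{j-2},\dots,w_{j+2}$. Hence, for small $\|w\|_2$, we may write $\Phi(w)=Aw+\Phi_2(w)+\Phi_3(w)$, with $A$ linear, $\Phi_2$ quadratic and
\begin{equation}\label{e:loc}
\|\Phi_2(w)\|_2\le C\|w\|_4^2,\qquad \|\Phi_3(w)\|_2\le C\|w\|_2\|w\|_4^2 .
\end{equation}
With $u=\gamma+e$, the bracket of Lemma \ref{l:poisson} is
\begin{equation}\label{e:br}
\{H_1,H_2\}=\langle\partial_\gamma H_1,D_u\partial_pH_2\rangle-\langle\partial_\gamma H_2,D_u\partial_pH_1\rangle-\sum_j\langle p_j,[\partial_{p_j}H_1,\partial_{p_j}H_2]\rangle .
\end{equation}
Let $\{\cdot,\cdot\}_0$ be the constant bracket obtained by evaluating its coefficients at $w=0$.

\subsection{The linear part} Expand in the basis $\eta_\alpha$ and in real Fourier modes. This gives coordinates $(q_i,\pi_i)$, in place of $(\gamma,p)$, such that
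\[
\cV=\tfrac12\sum q_i^2,\qquad \cT=\tfrac12\sum\pi_i^2,\qquad \{q_i,\pi_i\}_0=\nu_i=2c_\alpha|\sin(\kappa/2)|,
\]
and all other brackets vanish. Here $\kappa\in(-\pi,\pi]$ is the wave number of mode $i$. Define $\theta_i\in[0,\pi)$ and $\sigma_i$ by
\[
2\sin(\theta_i/2)=r\nu_i,\qquad \sigma_i=\cos(\theta_i/2)\ge\sqrt{1-c^2}.
\]
The map $A$ fixes $e$. On $(q_i,\pi_i)$ it is the St\"ormer-Verlet matrix
\begin{equation}\label{e:verlet}
\begin{pmatrix}1-r^2\nu_i^2/2&r\nu_i\\-r\nu_i(1-r^2\nu_i^2/4)&1-r^2\nu_i^2/2\end{pmatrix}
=\begin{pmatrix}\cos\theta_i&\sigma_i^{-1}\sin\theta_i\\-\sigma_i\sin\theta_i&\cos\theta_i\end{pmatrix}.
\end{equation}
Thus $A=A_1$, where $A_t$ is the flow for $\{\cdot,\cdot\}_0$ of
\begin{equation}\label{e:Q}
Q=Q_r=\sum_i\frac{\theta_i}{2\nu_i}\big(\sigma_iq_i^2+\sigma_i^{-1}\pi_i^2\big).
\end{equation}
We read $\theta_i/\nu_i$ as $r$ when $\nu_i=0$. The form $Q$ is invariant under the shift $j\mapsto j+1$, and $C^{-1}(\cT+\cV)\le Q\le C(\cT+\cV)$. The flow $A_t$ preserves $Q$ and $e$, so it is bounded on $\ell^2$ uniformly in $t$ and $N$.

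Let $\cP_2$ and $\cP_3$ be the spaces of shift-invariant homogeneous polynomials in $w$ of degrees two and three. We norm them by the supremum on the unit ball of $\ell^2$. On $\cP_3$ define $\cL H=\{H,Q\}_0$, so that $e^{t\cL}H=H\circ A_t$.

\begin{lem}\label{l:triad}
The operator $\cL$ is diagonalisable, and its eigenvalues lie in $\mathrm{i}[-2\pi c,2\pi c]$. The operator $\beta(\cL)$ is bounded on $\cP_3$ uniformly in $N$.
\end{lem}

\begin{proof}
Choose complex linear coordinates which diagonalise both $A_t$ and the shift. A coordinate with wave number $\kappa$ has frequency $0$ or $\pm\theta$. By the convexity of $\arcsin$ on $[0,1]$,
\[
\theta=2\arcsin\big(rc_\alpha|\sin(\kappa/2)|\big)\le c|\kappa| .
\]
The complexification of $\cP_3$ is spanned by the monomials whose wave numbers satisfy $\kappa_1+\kappa_2+\kappa_3\in\{0,\pm2\pi\}$. If the sum is $\pm2\pi$, no two of them have opposite signs, and $\sum|\kappa_l|=2\pi$. If the sum is zero, then $\sum|\kappa_l|=2\max|\kappa_l|\le2\pi$. In both cases the frequency of the monomial has modulus at most $2\pi c$.

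The function $\beta(\mathrm{i}\tau)$ is smooth for $|\tau|<2\pi$. Let $\chi\in C_c^\infty(-2\pi,2\pi)$ be real, even and equal to one on $[-2\pi c,2\pi c]$. Define the real Schwartz function $\psi$ by $\int\psi(t)e^{\mathrm{i}\tau t}dt=\chi(\tau)\beta(\mathrm{i}\tau)$. Checking on monomials gives
\[
\beta(\cL)H=\int_{\mathbb{R}}\psi(t)\,H\circ A_t\,dt .
\]
The norm of the right side is at most $\|\psi\|_{L^1}\sup_t\|A_t\|^3\,\|H\|$.
\end{proof}

\begin{remark}
Bounding the three frequencies separately would require $c<\sqrt3/2$. The relation between their wave numbers is what gives the full range $c<1$.
\end{remark}

\subsection{The cubic correction}

\begin{thm}\label{t:energy}
Let $c<1$. There are constants $\epsilon_0,C>0$, and for each $N$ a cubic $S\in\cP_3$ of norm at most $C$, such that
\[
\big|(Q+S)(\Phi(w))-(Q+S)(w)\big|\le C\|w\|_2^2\|w\|_4^2\qquad\text{whenever }\|w\|_2\le\epsilon_0 .
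\]
\end{thm}

\begin{proof}
\emph{A Lie algebra of jets.} Under \eqref{e:br}, the shift-invariant germs which vanish to order two at $w=0$ form a Lie algebra. Those which vanish to order four form an ideal. The quotient is $\mathfrak{a}=\cP_2\oplus\cP_3$, in which $\cP_3$ is an abelian ideal. The bracket on $\mathfrak{a}$ is bounded uniformly in $N$. Indeed, the constant and linear parts of the Poisson tensor have operator norms at most $C$ and $C\|w\|_2$. By polarisation, the norm of a polynomial also controls its gradient.

For $H\in\mathfrak{a}$ put $\delta_H=\{\cdot,H\}$. Then $e^{t\delta_H}$ is an automorphism of $\mathfrak{a}$, namely the pull-back by the flow of $H$. Any automorphism $U$ satisfies $U\delta_HU^{-1}=\delta_{UH}$. By \eqref{e:jet}, the drift agrees with the time $r$ flow of $\cT$ up to terms of degree three. The pull-back by $\Phi$ on $\mathfrak{a}$ is therefore
\[
U_r=e^{r\delta_\cV/2}e^{r\delta_\cT}e^{r\delta_\cV/2}.
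\]

\emph{Comparison with the flow of $Q$.} For $0\le\tau\le r$, let $Q_\tau$ be \eqref{e:Q} with $\tau$ in place of $r$, and put $W_\tau=U_\tau e^{-\delta_{Q_\tau}}$. Differentiating the exponentials gives $\partial_\tau W_\tau=\delta_{Y_\tau}W_\tau$, where
\[
Y_\tau=\tfrac12\cV+e^{\tau\delta_\cV/2}\cT+\tfrac12e^{\tau\delta_\cV/2}e^{\tau\delta_\cT}\cV
-U_\tau\int_0^1e^{-t\delta_{Q_\tau}}\partial_\tau Q_\tau\,dt .
\]
Since $c<1$, both $Q_\tau$ and $\partial_\tau Q_\tau$ are uniformly bounded. Hence $\|Y_\tau\|\le C$.

We claim that the quadratic part $Y^{(2)}$ of $Y_\tau$ vanishes. It has the form
\[
Y^{(2)}=\sum_i(\lambda_iq_i^2+\lambda_i'q_i\pi_i+\lambda_i''\pi_i^2),
\]
because such sums are closed under $\{\cdot,\cdot\}_0$. By \eqref{e:verlet}, $W_\tau$ induces the identity on $\mathfrak{a}/\cP_3$ for every $\tau$. Therefore $\{\cT,Y^{(2)}\}_0=\{\cV,Y^{(2)}\}_0=0$, which says
\[
\nu_i\pi_i(2\lambda_iq_i+\lambda'_i\pi_i)=0,\qquad \nu_iq_i(\lambda_i'q_i+2\lambda_i''\pi_i)=0 .
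\]
So the $i$th term vanishes when $\nu_i\neq0$. When $\nu_i=0$, the exponentials leave the $i$th term unchanged. The first three summands of $Y_\tau$ then contribute $\frac12(q_i^2+\pi_i^2)$, and $\partial_\tau Q_\tau$ cancels this. The claim follows.

Thus $Y_\tau\in\cP_3$. A product of two operators $\delta_H$ with $H\in\cP_3$ is zero, so the equation for $W_\tau$ integrates to
\[
U_r=(\Id+\delta_P)e^{\delta_Q},\qquad P=\int_0^rY_\tau\,d\tau\in\cP_3,\qquad\|P\|\le C .
\]

\emph{The correction.} For any $S\in\cP_3$ we obtain $U_r(Q+S)=Q-\cL P+e^{\cL}S$. Choose $S=\beta(\cL)P$. Then $(e^{\cL}-1)S=\cL P$, so $U_r(Q+S)=Q+S$. Lemma \ref{l:triad} gives $\|S\|\le C$.

The terms of degree at most three in $(Q+S)\circ\Phi-(Q+S)$ now cancel. Writing $Q(\cdot,\cdot)$ for the bilinear form of $Q$, what remains is
\[
2Q(Aw,\Phi_3)+Q(\Phi_2+\Phi_3)+\big(S(\Phi(w))-S(Aw)\big).
\]
By \eqref{e:loc} and $\|w\|_4\le\|w\|_2$, each of these terms is at most $C\|w\|_2^2\|w\|_4^2$ in modulus.
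\end{proof}

\section{Convergence}\label{s:conv}

We now allow any $Z$. Let $y^k$ be the step function equal to $(\gamma_j^k,p_j^k)/\Delta$ on the cell $[j\Delta,(j+1)\Delta)$. We assume that the initial data satisfy
\begin{equation}\label{e:data}
\max_j|g_j^0-g_0(s_j)|\to0,\qquad\|y^0-y_0\|\to0\qquad(N\to\infty).
\end{equation}
The natural choice is
\begin{equation}\label{e:nat}
g_j^0=g_0(s_j),\qquad p_j^0=\int_{j\Delta}^{(j+1)\Delta}p_0\,ds .
\end{equation}
It satisfies \eqref{e:data}. Indeed, with $u_0=g_0^{-1}\partial_sg_0$ and integrals over $[s_j,s_{j+1}]$, we have $u_j^0=\int u_0+O(\Delta\int|u_0|^2)$.

\begin{thm}\label{t:main}
Let $c<1$, $T>0$, $g_0\in H^1(\TT;G)$ and $p_0\in L^2(\TT;\fg^*)$, and assume \eqref{e:data}. For all large $N$ the DMV integrator is defined for $t_k\le T$. There is a unique finite-energy solution $g$ on $[0,T]$, and
\[
\max_{t_k\le T}\Big(\|y^k-y(t_k)\|+\max_j|g_j^k-g(t_k,s_j)|\Big)\to0\qquad(N\to\infty).
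\]
In particular, the discrete energy converges to the initial energy uniformly on $[0,T]$.
\end{thm}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which these statements hold, since the limit is unique by Lemma \ref{l:pde}. Constants may now depend on the data and on $T$.

\emph{Step 1: a stopping time.} For step functions define
\[
E_N(y)=\frac{Q(w)}{r\Delta}=\tfrac12(\cQ_Ny,y),\qquad \mu_N(y)=\Delta^{1/2}\|y\|_{L^4}^2\le C\|y\|^2,
\]
where $w$ is the lattice vector corresponding to $y$. By \eqref{e:Q}, $\cQ_N$ is a symmetric Fourier multiplier, uniformly bounded above and below, whose symbol tends to the identity as $\kappa\to0$. Let $\Pi_N$ denote averaging over cells. For $\phi\in L^2$ we have
\begin{equation}\label{e:strong}
\cQ_N\Pi_N\phi\to\phi\ \text{ in }L^2,\qquad \mu_N(\Pi_N\phi)\to0 ,
\end{equation}
uniformly on compact subsets of $L^2$. Both limits are clear for trigonometric polynomials, and they extend by the uniform bounds.

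Put $R_0=\|y_0\|+T\sup_G|(0,F)|$. By \eqref{e:bal}, a finite-energy solution satisfies $\|y(t)\|\le R_0$ for as long as it exists in $[0,T]$. Let $k_N$ be the first $k$ for which $t_k\ge T$ or $E_N(y^k)\ge\frac12R_0^2+1$. For $k<k_N$ we have $\|w^k\|_2\le C\Delta^{1/2}$, so the next step is defined when $N$ is large. Consequently
\begin{equation}\label{e:apr}
\|y^k\|\le C,\qquad \|w^k\|_\infty\le\|w^k\|_2\le C\Delta^{1/2}\qquad(k\le k_N).
\end{equation}
Pass to a subsequence along which $k_Nh\to T^*\le T$. We extend all discrete quantities as constants after the time $k_Nh$.

\emph{Step 2: the weak limit, in the spatial representation.} Let $\bar g_N$ be the bilinear interpolant of the matrices $g_j^k$. Let $p_j^+$ be the momentum after the first kick. By \eqref{e:jet} and \eqref{e:apr},
\begin{equation}\label{e:diff}
\frac{g_{j+1}^k-g_j^k}{\Delta}=g_j^k\frac{u_j^k}{\Delta}+O(\Delta^{1/2}),\qquad
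\frac{g_j^{k+1}-g_j^k}{h}=g_j^k\II^{-1}\frac{p_j^{+}}{\Delta}+O(\Delta^{1/2}),
\end{equation}
with errors measured in $L^2(\TT)$. The product $g\eta$, for $\eta\in\fg$, does not involve the translation part of $g$. Hence both derivatives of $\bar g_N$ are bounded in $L^\infty(0,T;L^2)$. In one space dimension this implies equicontinuity. Along a subsequence, $\bar g_N$ converges uniformly to a $G$-valued map $g$ with $g(0)=g_0$.

The vector $(A-\Id)w$ is a combination of first differences of $\gamma$ and $p$. The nonlinear part of $\Phi(w)$ has $\ell^1$ norm at most $C\|w\|_2^2\le C\Delta$. Summation by parts therefore gives
\[
|(y^{k+1}-y^k,\phi)|\le Ch\|\phi\|_{C^1}.
\]
Along a further subsequence there is thus a weakly continuous $y=(\gamma,p)$, with $y(0)=y_0$ and constant after $T^*$, such that
\begin{equation}\label{e:weak}
\max_{k\le k_N}|(y^k-y(t_k),\phi)|\to0\qquad\text{for each }\phi\in L^2 .
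\end{equation}

The quantity $(p_j^+-p_j^k)/\Delta$ equals $\frac r2K(\gamma_j^k-\gamma_{j-1}^k)/\Delta$, up to $O(\Delta^{1/2})$ in $L^2$. It therefore tends weakly to zero. Passing to the limit in \eqref{e:diff} gives $g_s=g(\gamma+e)$ and $g_t=g\II^{-1}p$ on $(0,T^*)$.

By \eqref{e:apr}, $\beta(\ad_{u_j})\to\Id$ uniformly. So $m_j/\Delta$ and $n_j/\Delta$ are products of a uniformly convergent factor and a weakly convergent factor. They converge weakly to $m$ and $n$. Sum \eqref{e:dspat} by parts against a smooth test function and pass to the limit. This gives \eqref{e:spat} with its initial condition. Hence $g$ is the finite-energy solution on $[0,T^*]$. By Lemma \ref{l:pde}, the set $\{y(t)\}$ is compact in $L^2$ and \eqref{e:bal} holds. If $T^*=0$, these last assertions are trivial.

\emph{Step 3: the energy, in the convective representation.} Let $b^k$ be the step function with values $(0,F(g_j^k))$. One step adds $\frac h2b^k$ to $y$, applies the map $\Phi$ of section \ref{s:energy}, and adds $\frac h2b^{k+1}$. Put
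\[
\tilde E_N=E_N+\frac{S}{r\Delta}.
\]
On bounded sets of $y$, the second term and its Lipschitz constant are $O(\Delta^{1/2})$. The addition of $\frac h2b^l$, for $l=k,k+1$, therefore changes $\tilde E_N$ by $\frac h2(y^l,\cQ_Nb^l)+O(h\Delta^{1/2})$. Since $e$ is bounded,
\[
\|w\|_4^2\le C\Delta\big(\mu_N(y)+\Delta^{1/2}\big).
\]
By Theorem \ref{t:energy}, $\Phi$ then changes $\tilde E_N$ by at most $Ch(\mu_N(y^k)+\Delta^{1/2})$.

From here on, $o(1)$ is uniform in $k\le k_N$. By \eqref{e:strong}, \eqref{e:weak} and the uniform convergence of $\bar g_N$, we have $(y^l,\cQ_Nb^l)=(y(t_l),b(t_l))+o(1)$. Also $E_N(y^0)\to\frac12\|y_0\|^2$. Summing over the steps and using \eqref{e:bal}, we find
\begin{equation}\label{e:defect}
E_N(y^k)-\tfrac12\|y(t_k)\|^2\le o(1)+Ch\sum_{l<k}\mu_N(y^l).
\end{equation}

\emph{Step 4: strong convergence.} Put $R^k=E_N(y^k-\Pi_Ny(t_k))\ge0$. Expand the square and use \eqref{e:strong}, \eqref{e:weak} and the compactness of $\{y(t)\}$. This gives
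\begin{equation}\label{e:R}
R^k=E_N(y^k)-\tfrac12\|y(t_k)\|^2+o(1).
\end{equation}
The same quantity controls the concentration of the energy, because
\[
\mu_N(y^l)\le2\mu_N\big(y^l-\Pi_Ny(t_l)\big)+2\mu_N\big(\Pi_Ny(t_l)\big)\le CR^l+o(1).
\]
Thus \eqref{e:defect} becomes
\[
R^k\le o(1)+Ch\sum_{l<k}R^l .
\]
The discrete Gronwall inequality gives $\max_{k\le k_N}R^k\to0$, and hence $\max_{k\le k_N}\|y^k-y(t_k)\|\to0$.

Finally, \eqref{e:R} gives $E_N(y^{k_N})\le\frac12R_0^2+o(1)$. For large $N$ the stopping time is therefore not caused by the energy. So $k_Nh\ge T$ and $T^*=T$. The statement on the energy follows, since \eqref{e:bal} expresses the conservation of $\frac12\|y\|^2+\int\Tr(Zg)\,ds$.
\end{proof}

\begin{remark}[Free ends]
For a rod on $[0,\frac12]$ with free ends, extend $g_0$ and $p_0$ evenly and $e$ oddly, and take $N$ even. The discrete Lagrangian is invariant under $j\mapsto-1-j$, so symmetric data remain symmetric. The links which cross $s=0$ and $s=\frac12$ have $u_j=e_j=0$ and carry no stress. The integrator thus restricts to the free chain of $N/2$ bodies, and Theorem \ref{t:main} applies to that chain.
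\end{remark}

\begin{remark}[Other discrete velocities]
The proof uses the analytic map $f$ only through \eqref{e:drift} and \eqref{e:jet}. It applies unchanged to any other drift of this form with the same expansion.
\end{remark}

\section{Accuracy and the Time Step}\label{s:acc}

\subsection{Smooth motions}

\begin{thm}\label{t:order}
Let $c<1$, let $e$ and the solution $g$ be smooth, and use the data \eqref{e:nat}. Then, for large $N$ and $t_k\le T$,
\[
\Delta\sum_j\Big(\Big|\frac{\gamma_j^k}\Delta-\gamma(t_k,s_j+\tfrac\Delta2)\Big|^2+\Big|\frac{p_j^k}\Delta-p(t_k,s_j)\Big|^2+|g_j^k-g(t_k,s_j)|^2\Big)\le C\Delta^4 .
\]
\end{thm}

\begin{proof}
Let $\hat w^k$ be the lattice vector formed from $\hat g_j^k=g(t_k,s_j)$ and $\hat p_j^k=\Delta p(t_k,s_j)$. Symmetry about the midpoint of a link gives $\hat\gamma_j^k=\Delta\gamma(t_k,s_j+\frac\Delta2)+O(\Delta^3)$.

Let $\Sigma(\Delta)$ be the value of $\beta(\ad_{u_j})^*K\gamma_j$ on the link from $s$ to $s+\Delta$. By \eqref{e:D}, the elastic force at the node $s$ is the even function
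\[
\Sigma(\Delta)+\Sigma(-\Delta)=\Delta^2\big((K\gamma)_s-\ad^*_{\gamma+e}K\gamma\big)+O(\Delta^4).
\]
Take one step from the exact values. By \eqref{e:conv}, the first kick produces $\Delta\big(p+\frac h2(p_t-\ad^*_\xi p)\big)+O(\Delta^4)$. By \eqref{e:jet}, the discrete velocity is then $\exp(h\xi+\frac{h^2}2\xi_t)+O(\Delta^3)$. The local error in $g_j$ is thus $\Delta^3$ times a smooth function of $(t,s_j,\Delta)$, and so the local error in $u_j$ is $O(\Delta^4)$. Up to $O(\Delta^4)$, equation \eqref{e:dspat} is $\Delta$ times the trapezoidal rule for $m$. The local error in $p_j$ is therefore also $O(\Delta^4)$.

Put $\epsilon^k=Q(w^k-\hat w^k)^{1/2}+\Delta\|g^k-\hat g^k\|_2$. The map $A$ preserves $Q$. While $\epsilon^k\le\Delta$, the entries of $w^k$ and $\hat w^k$ are $O(\Delta)$, so $\Phi-A$ has Lipschitz constant $O(\Delta)$ between them. The external force contributes to the error in $w$ at most $C\Delta^2$ times the error in $g$. The drift multiplies the error in $g$ by $1+O(\Delta)$ and adds at most $C\epsilon^k$ to it. Hence
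\[
\epsilon^{k+1}\le(1+C\Delta)\epsilon^k+C\Delta^{7/2},\qquad \epsilon^0\le C\Delta^{5/2}.
\]
By induction $\epsilon^k\le C\Delta^{5/2}$ for $t_k\le T$, which gives the assertion.
\end{proof}

\subsection{Sharpness of the time step bound}

\begin{thm}\label{t:sharp}
Let $e=0$ and $Z=0$.
\begin{enumerate}
\item If $c>1$, the conclusion of Theorem \ref{t:main} fails for some data of the form \eqref{e:nat}.
\item If $c=1$, $G=SE(d)$ and some fastest mode $\eta_\alpha$ is a pure translation, it fails for some data satisfying \eqref{e:data}.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\eta$ be a fastest mode, and take $g_j^0=\Id$.

(1) This is the classical argument on domains of dependence. Let $p_0=\mathbf{1}_I\II\eta$ for an interval $I$. The discrete solution spreads by one node per step, so at time $\tau$ it is supported within distance $\tau/r+O(\Delta)$ of $I$. The linear equation $y_t=\mathcal{A}y_s$ carries half of the energy to the interval $I+c_{\max}\tau$. By \eqref{e:duh} and \eqref{e:B2}, the exact solution differs from the linear one by at most $C\tau^{1/2}\|y_0\|^2$. Choose $\tau$ small and $|I|<(c_{\max}-1/r)\tau$. Then $y(\tau)$ is nonzero on an interval where the discrete solutions vanish for all large $N$.

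(2) Choose $\eta$ to be a translation, take $N$ even, and put $p_j^0=(-1)^j\Delta^{3/2}\II\eta$. Then \eqref{e:data} holds with $y_0=0$. The bodies only translate along $\eta$, and the step is exactly linear on such motions. In this mode $r\nu_i=2$, so the left side of \eqref{e:verlet} is $\left(\begin{smallmatrix}-1&2\\0&-1\end{smallmatrix}\right)$. Hence $\|y^k\|\ge2k\Delta^{1/2}$, which is unbounded as $N\to\infty$ at any fixed positive time.
\end{proof}

\section{Conclusion}

The DMV integrators of \cite{Dixon} extend from rigid bodies to rods with their Poisson structure and momentum balance intact, at the cost of one Moser-Veselov equation per body and step. They converge for every motion of finite energy under the same bound $h<\Delta/c_{\max}$ as for linear waves. The Poisson structure removes the cubic part of the energy error. The quartic part is controlled by the distance to the exact solution, so no exact conservation of energy is needed.

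The proof uses a uniform mesh, constant inertia and stiffness, and a quadratic stored energy. It gives no rate of convergence for rough data, and it does not cover bodies joined by rigid constraints such as ball and socket joints.

\appendix
\section{Convective and Spatial Representations in Continuous and Discrete Time}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Property & Continuous & Discrete\\
\hline
Velocity & $\xi=g^{-1}g_t$ & $f_j=(g_j^k)^{-1}g_j^{k+1}$\\
Strain & $\gamma=g^{-1}g_s-e$ & $\gamma_j=\log(g_j^{-1}g_{j+1})-e_j$\\
Angular momentum & $M=J\Omega+\Omega J$ & $rM_j^+=\omega_jJ-J\omega_j^T$\\
Spatial momentum & $m=\Ad^*_{g^{-1}}p$ & $m_j=\Ad^*_{g_j^{-1}}p_j$\\
Spatial stress & $n=\Ad^*_{g^{-1}}K\gamma$ & $n_j=\Ad^*_{g_j^{-1}}\beta(\ad_{u_j})^*K\gamma_j$\\
Convective equations & \eqref{e:conv} & \eqref{e:kick}--\eqref{e:MV}\\
Spatial equations & \eqref{e:spat} & \eqref{e:dspat}\\
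Energy for $Z=0$ & $\frac12\|y\|^2$, conserved & $(Q+S)/h$, quartic error\\
\hline
\end{tabular}
\end{center}

\end{document}
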